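\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hcA}{\widehat{\cA}}
\newcommand{\hcB}{\widehat{\cB}}
\newcommand{\tcA}{\widetilde{\cA}}
\newcommand{\tcB}{\widetilde{\cB}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Db}{\bD^{\mathrm{b}}}
\newcommand{\Dp}{\bD^{\mathrm{perf}}}
\newcommand{\Dqc}{\bD_{\mathrm{qc}}}
\newcommand{\DqcX}{\bD_{\mathrm{qc},X}}
\newcommand{\thick}{\mathbf{thick}}
\newcommand{\oR}{\bar{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sod}{\mathsf{SOD}}
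\DeclareMathOperator{\SOD}{SOD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}

\title{Lifting semiorthogonal decompositions from singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any proper scheme over an excellent henselian pair, the semiorthogonal decompositions of the total space are in bijection with those of the derived closed fiber. This holds for perfect complexes and for bounded complexes of coherent sheaves, with no assumption on the singularities. If the total space is regular, all components are automatically admissible. We deduce that the semiorthogonal decompositions of a flat proper family form an \'etale algebraic space over an arbitrary base. We also extend the bijection of Kuznetsov and Shinder from principal divisors to complex divisors with topologically trivial normal bundle.
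\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cX$ be a smooth quasiprojective variety over a perfect field and let $\iota\colon X\hookrightarrow\cX$ be a projective Cartier divisor which is linearly equivalent to zero. Kuznetsov and Shinder proved in~\cite[Theorem~1.1]{KS} that $\iota_*$ and $\iota^*$ identify the sets of admissible subcategories of
\[
\Db(X),\qquad \Db_X(\cX),\qquad\text{and}\qquad \Dp(X),
\]
where $\Db_X(\cX)$ consists of the complexes supported on $X$. This category depends only on the formal neighbourhood of $X$, so their theorem is an infinitesimal statement.

The main result of this paper extends the decompositions to the total space itself, after henselization of the base. It applies to all semiorthogonal decompositions, to fibers of any codimension, and to arbitrary singularities of both $X$ and $\cX$. We write $\SOD(\cT)$ for the set of all semiorthogonal decompositions $\cT=\langle\cA,\cB\rangle$, with no admissibility condition. Longer decompositions reduce to these, see Remark~\ref{rem:rules}.

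\subsection{Lifting over henselian pairs}

Let $(R,I)$ be a noetherian henselian pair and let $R^\wedge$ be the $I$-adic completion of $R$. We impose the following condition:
\begin{equation}
\label{eq:regular}
\text{the homomorphism $R\to R^\wedge$ is regular.}
\end{equation}
It holds if $R$ is complete. It also holds if $R$ is a G-ring~\cite[Tag~0AH2]{Stacks}, in particular if $R$ is excellent.

For an $R$-scheme $\cX$ we denote by $\iota\colon X\to\cX$ its {\sf derived fiber} over $\Spec(R/I)$. This is the ordinary fiber if $\cX$ is flat over $R$, or more generally if $\Tor^R_{>0}(\cO_\cX,R/I)=0$.

\begin{theorem}
\label{thm:main}
Let $(R,I)$ be a noetherian henselian pair satisfying~\eqref{eq:regular} and let $\cX$ be any proper $R$-scheme.
\begin{renumerate}
\item
The operations $\cA\mapsto\cA\cap\Dp_X(\cX)$ and $\cA\mapsto\thick(\iota^*\cA)$ define bijections
\[
\SOD(\Dp(\cX))\xrightarrow{\ \sim\ }\SOD(\Dp_X(\cX))\xrightarrow{\ \sim\ }\SOD(\Dp(X)).
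\]
Their composition is given by $\cA\mapsto\thick(\iota^*\cA)$.
\item
The operations $\cA\mapsto\cA\cap\Db_X(\cX)$ and $\cA\mapsto\iota_*^{-1}(\cA)$ define bijections
\[
\SOD(\Db(\cX))\xrightarrow{\ \sim\ }\SOD(\Db_X(\cX))\xrightarrow{\ \sim\ }\SOD(\Db(X)).
\]
\item
These bijections and their inverses preserve admissibility of components. If $\cX$ is regular, every component of every decomposition in~\textup{(i)} and~\textup{(ii)} is admissible. If moreover $X$ is an ordinary scheme, the resulting bijection $\SOD(\Db(X))\cong\SOD(\Dp(X))$ is given by $\cA\mapsto\cA\cap\Dp(X)$.
\end{renumerate}
\end{theorem}

The henselian assumption is necessary, and the derived fiber cannot be replaced by the ordinary one, see Examples~\ref{ex:henselian} and~\ref{ex:blowup}.

\subsection{Moduli of decompositions}

For perfect complexes on flat families we remove all conditions on the base. Given a flat proper morphism $f\colon\cX\to S$ of finite presentation and an affine $S$-scheme $T$, we set
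\[
\sod_f(T)\coloneqq\SOD(\Dp(\cX\times_ST)).
\]

\begin{theorem}
\label{thm:moduli}
Let $f\colon\cX\to S$ be a flat proper morphism of finite presentation between arbitrary schemes. The functor $\sod_f$ is represented by an algebraic space \'etale over $S$. For every henselian pair $(R,I)$ over $S$, noetherian or not, the map $\sod_f(\Spec R)\to\sod_f(\Spec R/I)$ is bijective.
\end{theorem}

Thus every decomposition of the category of perfect complexes on a fiber, however singular, extends to an \'etale neighbourhood of that fiber (Corollary~\ref{cor:etale}).

\subsection{Divisors which are not fibers}

Finally, we return to the setting of~\cite{KS} and drop the assumption that $X$ is linearly equivalent to zero. We call a decomposition of any of the three categories {\sf invariant} if tensoring with $\cO_\cX(X)$ preserves its components. We denote the set of invariant decompositions by $\SOD^{\mathrm{inv}}$.

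\begin{theorem}
\label{thm:divisor}
Let $\cX$ be a smooth quasiprojective variety over a perfect field $\Bbbk$ and let $\iota\colon X\hookrightarrow\cX$ be a projective effective Cartier divisor with normal bundle $N$.
\begin{renumerate}
\item
The following triangle commutes and consists of bijections:
\[
\xymatrix@C=3em{
\SOD^{\mathrm{inv}}(\Db(X)) \ar[rr]^{-\cap\Dp(X)} \ar[dr]_{\thick(\iota_*-)\ } &&
\SOD^{\mathrm{inv}}(\Dp(X)) \\
& \SOD^{\mathrm{inv}}(\Db_X(\cX)) \ar[ur]_{\ \thick(\iota^*-)}
}
\]
Both components of every invariant decomposition are admissible.
\item
If $\cO_\cX(X)\cong\cO_\cX$, or if $\Bbbk=\CC$ and $c_1(N)=0$ in $\rH^2(X,\ZZ)$, then all decompositions of the three categories are invariant.
\end{renumerate}
\end{theorem}

The case $\cO_\cX(X)\cong\cO_\cX$ recovers~\cite[Theorem~1.1]{KS} and shows that the admissibility assumed there is automatic. In the second case $X$ need not move, even infinitesimally. It is not enough for $c_1(N)$ to be torsion, see Example~\ref{ex:enriques}.

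\subsection{Relation to other work}

Belmans, Okawa, and Ricolfi proved that $\sod_f$ is an \'etale algebraic space when $f$ is smooth and proper and $S$ is excellent~\cite[Theorem~A]{BOR}. In~\cite[Remark~1.2(ii)]{BOR} they note that smoothness cannot simply be omitted, and ask what happens for $\Db(\cX)$ when $f$ is not smooth. Theorem~\ref{thm:moduli} shows that flatness is a sufficient substitute, and Theorem~\ref{thm:main}(ii) answers their question over henselian bases. The use of Artin's criterion and of a generator in~\S\ref{sec:moduli} follows their paper. Particular decompositions of singular fibers were lifted to smoothings in~\cite{Kawamata,TU,KSabs}.

The second bijection in Theorem~\ref{thm:main}(ii) is a case of a recent theorem of Fushimi~\cite[Theorem~B]{Fushimi}, and we include a short proof only for completeness. That theorem concerns objects annihilated by a power of $I$, and does not address the passage to $\Db(\cX)$ or $\Dp(\cX)$. Bondarko~\cite{Bondarko} compared decompositions of $\Dp$ and $\Db$ on a fixed proper scheme and restricted them to categories with supports; Lemma~\ref{lem:regular} is a case of his argument. The invariance of decompositions under $\Pic^0$ is due to Kawatani and Okawa~\cite{KO}, and in~\S\ref{sec:divisors} we adapt their idea to a formal neighbourhood. Inducing decompositions by means of $\iota_*\iota^*$ and $\iota^*\iota_*$ is the method of~\cite[\S7]{KS}.

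We leave two questions open. We do not remove condition~\eqref{eq:regular} in the cases not covered by Theorem~\ref{thm:moduli}; it is used only to apply Popescu's theorem. We also do not decide whether all semiorthogonal components are admissible on an arbitrary projective Gorenstein scheme.

\subsubsection*{Notation and conventions}

All functors are derived. Categories carry their natural enhancements, and limits and colimits in them are homotopy limits and colimits. In a decomposition $\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$, and zero components are allowed. The projection functors are denoted by $\alpha$ and $\beta$, so that there are triangles $\beta F\to F\to\alpha F$. In an $R$-linear category they are automatically $R$-linear. We write $\thick(-)$ for the thick envelope. A subscript $X$ indicates complexes set-theoretically supported on $X$. Truncations refer to the standard t-structure.

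\section{Preliminaries}

In this section we collect the facts about decompositions, generators, and Koszul complexes that are used later. The first lemma is standard, see, e.g., \cite[\S\S3--4]{K11}.

\begin{lemma}
\label{lem:sod}
Let $\cT$ be an idempotent complete triangulated category.
\begin{renumerate}
\item
If $S_1,S_2$ are classes of objects of $\cT$ with $\RHom(S_2,S_1)=0$, then $\thick(S_1\cup S_2)=\langle\thick(S_1),\thick(S_2)\rangle$.
\item
If $\cT=\langle\cA,\cB\rangle$, $\cA\subset\cA'$, $\cB\subset\cB'$, and $\RHom(\cB',\cA')=0$, then $\cA=\cA'$ and $\cB=\cB'$.
\item
If $\cT=\langle\cA,\cB\rangle$ is the category of compact objects of a compactly generated category $\cD$, then $\cD=\langle\hcA,\hcB\rangle$, where $\hcA$ and $\hcB$ are the localizing subcategories generated by $\cA$ and $\cB$. The projection functors preserve direct sums, and $\hcA\cap\cT=\cA$, $\hcB\cap\cT=\cB$.
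\item
An exact functor $\Phi\colon\langle\cA,\cB\rangle\to\langle\cA',\cB'\rangle$ with $\Phi(\cA)\subset\cA'$ and $\Phi(\cB)\subset\cB'$ commutes with the projections. If it is conservative, then $\cA=\Phi^{-1}(\cA')$ and $\cB=\Phi^{-1}(\cB')$.
\end{renumerate}
\end{lemma}

\begin{remark}
\label{rem:rules}
Each bijection constructed below, as well as its inverse, acts on the two components by one and the same inclusion-preserving rule. A subcategory is admissible exactly when it is the first component of one decomposition and the second component of another. Hence these bijections preserve admissibility in both directions. They also extend to decompositions of any length, since these are the same as chains of right admissible subcategories.
\end{remark}

Let $Y$ be a separated noetherian scheme and $Z\subset Y$ a closed subset. The category $\bD_{\mathrm{qc},Z}(Y)$ has a single compact generator, and its compact objects form $\Dp_Z(Y)$, see~\cite[Theorem~3.2]{N2}. For $F\in\Db(Y)$ and any $n$ there is a morphism from a perfect complex to $F$ with fiber in $\Dqc(Y)^{\le-n}$, see~\cite[Theorem~4.1]{LN}. We need two further results of Neeman.

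\begin{theorem}
\label{thm:neeman}
Let $G$ be a compact generator of $\Dqc(Y)$.
\begin{renumerate}
\item
For some $c\in\ZZ$ the category $\Dqc(Y)^{\le0}$ is contained in the closure of $G[-c]$ under direct sums, extensions, and positive shifts.
\item
If $Y$ is proper over a noetherian ring $R$, an object $F\in\Dqc(Y)$ lies in $\Db(Y)$ if and only if $\RHom(G,F)\in\Db(R)$.
\end{renumerate}
\end{theorem}

\begin{proof}
Part~(i) is~\cite[Theorem~3.2(iii)]{N2}. In~(ii) necessity follows from properness. Conversely, \cite[Corollary~0.5]{N1} gives $F'\in\Db(Y)$ and an isomorphism $\Hom(-,F')\cong\Hom(-,F)$ of functors on $\Dp(Y)$. Since $F'$ is the colimit of a sequence of perfect complexes, this isomorphism is induced by a morphism $F'\to F$, which is then invertible.
\end{proof}

Now let $R$ be a noetherian ring and $I=(t_1,\dots,t_r)$ an ideal. We denote by
\[
K\coloneqq\bigotimes_{i=1}^r\Cone(R\xrightarrow{t_i}R)
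\]
the Koszul complex. It is a complex of free modules in degrees $[-r,0]$, and $K^\vee\cong K[-r]$. A bounded coherent complex on a noetherian $R$-scheme is supported over $V(I)$ if and only if all $t_i$ act on it nilpotently.

\begin{lemma}
\label{lem:koszul}
Let $Y$ be a noetherian $R$-scheme and $F\in\Dqc(Y)$.
\begin{renumerate}
\item
We have $F\otimes K\in\thick(F)$. If all $t_i$ act nilpotently on $F$, then $F\in\thick(F\otimes K)$.
\item
Assume that $I$ lies in the Jacobson radical, $Y$ is proper over $R$, and $F$ has coherent cohomology. Then $\cH^j(F\otimes K)=0$ implies $\cH^j(F)=0$. If $F$ is bounded and $F\otimes K$ is perfect, then $F$ is perfect.
\item
If $R$ is $I$-adically complete, $M\in\bD(R)$ is derived $I$-complete, and $M\otimes K\in\Db(R)$, then $M\in\Db(R)$.
\end{renumerate}
\end{lemma}

\begin{proof}
(i) The first claim is clear. If $t^n$ vanishes on $F$, then $F$ is a summand of $F\otimes\Cone(t^n)$, an iterated extension of copies of $F\otimes\Cone(t)$. Apply this to each $t_i$ in turn.

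(ii) All closed points of $Y$ lie over $V(I)$. For $t\in I$ there is an embedding
\begin{equation}
\label{eq:embedding}
\cH^j(F)/t\cH^j(F)\hookrightarrow\cH^j(F\otimes\Cone(t)),
\end{equation}
so the first claim follows from Nakayama's lemma by induction on $r$. For a closed point $y$, the complex $F\otimes\kappa(y)$ is a summand of $F\otimes K\otimes\kappa(y)$, hence it is bounded. This gives the second claim.

(iii) By induction it suffices to treat $\Cone(t)$, $t\in I$, in place of $K$. By~\eqref{eq:embedding} the module $\rH^j(M)/t\rH^j(M)$ is finitely generated, and it vanishes for almost all $j$. Lift its generators to a map $R^n\to\rH^j(M)$. The cokernel $C$ is derived complete and satisfies $C=tC$, so $C=0$ by~\cite[Section~091N]{Stacks}.
\end{proof}

\section{Formal neighbourhoods}
\label{sec:formal}

In this section we compare decompositions on $X$ with decompositions of categories supported on $X$. No properness is needed here. Let $\cX$ be a separated noetherian scheme and let $\iota\colon X\to\cX$ be either an effective Cartier divisor, or the derived fiber over $\oR\coloneqq R/I$ for a noetherian ring $R$ and a morphism $\cX\to\Spec R$.

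In the second case $\Dqc(X)$ is the category of $\oR$-modules in the $R$-linear category $\Dqc(\cX)$, the functor $\iota_*$ forgets the module structure, and $\iota^*=-\otimes_R\oR$. The category $\Dp(X)$ consists of the compact objects, and $\Db(X)=\iota_*^{-1}(\Db(\cX))$.

In both cases $\iota_*$ is t-exact and conservative, preserves direct sums, and satisfies the projection formula. Filtering coherent sheaves by powers of the ideal of $X$, we obtain
\begin{equation}
\label{eq:generation}
\Db_X(\cX)=\thick(\iota_*\Db(X)).
\end{equation}
Since $\iota_*$ is conservative and takes values in $\DqcX(\cX)$, the objects of $\iota^*\Dp_X(\cX)$ compactly generate $\Dqc(X)$. Therefore
\begin{equation}
\label{eq:generation2}
\Dp(X)=\thick(\iota^*\Dp_X(\cX)).
\end{equation}

\subsection{Stable decompositions}

\begin{lemma}
\label{lem:detect}
The functor $\iota^*$ is conservative on $\DqcX(\cX)$. If $F\in\thick(\iota_*\Dqc(X))$ and $\iota^*F$ is perfect, then $F$ is perfect.
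\end{lemma}

\begin{proof}
Both claims are local, so let $\cX$ be affine. Let $K$ be the Koszul complex on generators of the kernel of $\cO_\cX\to\cH^0(\iota_*\cO_X)$. It generates $\DqcX(\cX)$, and $K^\vee\in\thick(\iota_*\Db(X))$ by~\eqref{eq:generation}. If $\iota^*F=0$, the projection formula gives $F\otimes K^\vee=0$, that is, $\RHom(K,F)=0$. This proves the first claim.

For the second, the chosen generators act by zero on the image of $\iota_*$, hence nilpotently on $F$. By Lemma~\ref{lem:koszul}(i) it is enough to show that $F\otimes K$ is compact. The objects $C$ such that $H\mapsto\RHom(F,H\otimes C)$ preserves direct sums form a thick subcategory. It contains every $\iota_*M$, because
\[
\RHom(F,H\otimes\iota_*M)\cong\RHom(\iota^*F,\iota^*H\otimes M)
\]
and $\iota^*F$ is compact. So it contains $K^\vee$, as required.
\end{proof}

\begin{definition}
A decomposition $\Dp_X(\cX)=\langle\cA,\cB\rangle$ is {\sf stable} if $\iota_*\iota^*$ preserves $\hcA$ and $\hcB$. A decomposition $\Dp(X)=\langle\cA_0,\cB_0\rangle$ is {\sf stable} if $\iota^*\iota_*$ preserves $\hcA_0$ and $\hcB_0$.
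\end{definition}

\begin{proposition}
\label{prop:stable}
The rule $\cA\mapsto\cA_0\coloneqq\thick(\iota^*\cA)$ is a bijection between stable decompositions of $\Dp_X(\cX)$ and of $\Dp(X)$. Its inverse is $\cA_0\mapsto\Dp_X(\cX)\cap(\iota^*)^{-1}(\cA_0)$. Moreover, $\hcA_0=\iota_*^{-1}(\hcA)$ and $\hcB_0=\iota_*^{-1}(\hcB)$.
\end{proposition}

\begin{proof}
Call two decompositions $\langle\cA,\cB\rangle$ and $\langle\cA_0,\cB_0\rangle$ \emph{partners} if $\iota^*\cA\subset\cA_0$ and $\iota^*\cB\subset\cB_0$. Partners determine each other. Indeed, $\cA_0=\thick(\iota^*\cA)$ by~\eqref{eq:generation2} and Lemma~\ref{lem:sod}(i),(ii), while $\hcA$ is the preimage of $\hcA_0$ in $\DqcX(\cX)$ by Lemmas~\ref{lem:detect} and~\ref{lem:sod}(iv); the same holds for $\cB$. These descriptions show that stability of either partner is equivalent to the inclusions
\[
\iota_*\hcA_0\subset\hcA\qquad\text{and}\qquad\iota_*\hcB_0\subset\hcB.
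\]
By Lemma~\ref{lem:sod}(iv) the inclusions imply the last claim of the proposition. It remains to show that every stable decomposition has a partner.

If $\langle\cA,\cB\rangle$ is stable, then $\RHom(\iota^*\cB,\iota^*\cA)=\RHom(\cB,\iota_*\iota^*\cA)=0$. So~\eqref{eq:generation2} and Lemma~\ref{lem:sod}(i) provide a partner.

If $\langle\cA_0,\cB_0\rangle$ is stable, then $\RHom(\iota_*\hcB_0,\iota_*\hcA_0)=\RHom(\iota^*\iota_*\hcB_0,\hcA_0)=0$, hence
\begin{equation}
\label{eq:nil}
\thick(\iota_*\Dqc(X))=\langle\thick(\iota_*\hcA_0),\thick(\iota_*\hcB_0)\rangle.
\end{equation}
By~\eqref{eq:generation} this category contains every $F\in\Dp_X(\cX)$. Let $B\to F\to A$ be the decomposition triangle of $F$ in~\eqref{eq:nil}. Stability gives $\iota^*B\in\hcB_0$ and $\iota^*A\in\hcA_0$. Thus these objects are the components of the perfect complex $\iota^*F$, so they are perfect. By Lemma~\ref{lem:detect} both $A$ and $B$ are perfect. Therefore~\eqref{eq:nil} restricts to a decomposition of $\Dp_X(\cX)$, and this is a partner.
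\end{proof}

\subsection{The case of a fiber}

In the rest of this section $X$ is a derived fiber. The functor $\iota^*\iota_*$ is then given by tensoring over $\oR$ with the bimodule $E\coloneqq\oR\otimes_R\oR$. The action of $E$ on its cohomology modules $T_i\coloneqq\Tor_i^R(\oR,\oR)$ factors through $\rH^0(E)=\oR$. Hence, truncating $E$, we obtain for $F\in\Dqc(X)^{\le m}$ and every $n\ge0$ a triangle
\begin{equation}
\label{eq:filtration}
F_n'\to\iota^*\iota_*F\to F_n''.
\end{equation}
Here $F_n'\in\Dqc(X)^{\le m-n}$, and $F_n''$ is an iterated extension of the objects $F\otimes_{\oR}T_i[i]$, $0\le i<n$.

\begin{proposition}
\label{prop:fiber-perf}
All decompositions of $\Dp_X(\cX)$ and of $\Dp(X)$ are stable. Hence $\cA\mapsto\thick(\iota^*\cA)$ defines a bijection $\SOD(\Dp_X(\cX))\cong\SOD(\Dp(X))$.
\end{proposition}

\begin{proof}
The object $\iota_*\iota^*F=F\otimes_R\oR$ lies in the localizing subcategory generated by $F$. This settles the case of $\Dp_X(\cX)$.

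Let $\Dp(X)=\langle\cA_0,\cB_0\rangle$ and consider the projections $\alpha,\beta$ on $\Dqc(X)$. We claim that for some $d$ both take $\Dqc(X)^{\le0}$ to $\Dqc(X)^{\le d}$. Let $G$ be a compact generator of $\Dqc(\cX)$. The objects $\alpha\iota^*G$ and $\beta\iota^*G$ are perfect, hence bounded above. By Theorem~\ref{thm:neeman}(i) there is $d$ such that $\alpha\iota^*$ and $\beta\iota^*$ take $\Dqc(\cX)^{\le0}$ to $\Dqc(X)^{\le d}$. Every $F\in\Dqc(X)^{\le0}$ is the colimit of its bar resolution, whose terms $(\iota^*\iota_*)^nF$, $n\ge1$, lie in $\iota^*(\Dqc(\cX)^{\le0})$. The claim follows.

Now let $F\in\cA_0$ and choose $m$ with $F\in\Dqc(X)^{\le m}$. In~\eqref{eq:filtration} we have $F_n''\in\hcA_0$. Therefore
\[
\beta(\iota^*\iota_*F)\cong\beta(F_n')\in\Dqc(X)^{\le m-n+d}
\]
for all $n$, and so $\iota^*\iota_*F\in\hcA_0$. As $\iota^*\iota_*$ preserves direct sums, it preserves $\hcA_0$. The argument for $\hcB_0$ is the same, with $\alpha$ in place of $\beta$.
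\end{proof}

\begin{proposition}[{cf.~\cite[Theorem~B]{Fushimi}}]
\label{prop:fiber-coh}
The rules $\cA\mapsto\iota_*^{-1}(\cA)$ and $\cA'\mapsto\thick(\iota_*\cA')$ define mutually inverse bijections between $\SOD(\Db_X(\cX))$ and $\SOD(\Db(X))$.
\end{proposition}

\begin{proof}
Let $\Db(X)=\langle\cA',\cB'\rangle$, $A\in\cA'$, and $B\in\cB'$. We have
\[
\RHom(B\otimes_{\oR}T_i,A)\cong\RHom_{\oR}(T_i,\RHom(B,A))=0.
\]
Since $A$ is bounded below, \eqref{eq:filtration} with $n\to\infty$ gives $\RHom(\iota_*B,\iota_*A)=\RHom(\iota^*\iota_*B,A)=0$. By~\eqref{eq:generation} we obtain a decomposition of $\Db_X(\cX)$.

Conversely, let $\Db_X(\cX)=\langle\cA,\cB\rangle$. An object of $\Db(X)$ is an $R$-linear functor from the one-object category $\oR$ to $\Db_X(\cX)$. Composing it with $\beta\to\mathrm{id}\to\alpha$, we get a triangle in $\Db(X)$ with outer terms in $\iota_*^{-1}(\cB)$ and $\iota_*^{-1}(\cA)$. For $B\in\iota_*^{-1}(\cB)$ and $A\in\iota_*^{-1}(\cA)$, the bar resolution expresses $\RHom(B,A)$ as a limit of the complexes $\RHom_R(\oR^{\otimes n},\RHom(\iota_*B,\iota_*A))=0$. So we obtain a decomposition of $\Db(X)$. The two constructions are mutually inverse by Lemma~\ref{lem:sod}(ii).
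\end{proof}

\section{Algebraization}
\label{sec:algebraization}

In this section we prove Theorem~\ref{thm:main} and work under its assumptions. The symbol $\bT$ stands for either $\Dp$ or $\Db$.

\subsection{From the formal neighbourhood to the total space}

\begin{theorem}
\label{thm:algebraization}
Intersection with $\bT_X(\cX)$ defines a bijection $\SOD(\bT(\cX))\cong\SOD(\bT_X(\cX))$. Its inverse is given by the rule
\[
\cA\mapsto\tcA\coloneqq\{F\in\bT(\cX)\mid F\otimes K\in\cA\}.
\]
\end{theorem}

\begin{proof}
The argument has four steps.

\smallskip
{\bf Step 1. Reduction to the existence of triangles.}
The projection functors of a decomposition of $\bT(\cX)$ are $R$-linear, so they preserve the objects on which all $t_i$ are nilpotent. Thus the intersection map is well defined.

Fix a decomposition $\bT_X(\cX)=\langle\cA,\cB\rangle$. By Lemma~\ref{lem:koszul}(i) we have $\tcA\cap\bT_X(\cX)=\cA$ and $\tcB\cap\bT_X(\cX)=\cB$. For $A\in\tcA$ and $B\in\tcB$ the complex $\RHom(B,A)$ has finitely generated cohomology modules, and
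\[
\RHom(B,A)\otimes K\otimes K[-r]\cong\RHom(B\otimes K,A\otimes K)=0.
\]
By Lemma~\ref{lem:koszul}(ii), applied to $\Spec R$, we get $\RHom(\tcB,\tcA)=0$.

Any decomposition of $\bT(\cX)$ restricting to $\langle\cA,\cB\rangle$ has its components contained in $\tcA$ and $\tcB$. By Lemma~\ref{lem:sod}(ii) they are equal to $\tcA$ and $\tcB$. So it only remains to construct, for each $F\in\bT(\cX)$, a triangle in $\bT(\cX)$ of the form
\begin{equation}
\label{eq:goal}
B\to F\to A,\qquad B\otimes K\in\cB,\quad A\otimes K\in\cA.
\end{equation}

\smallskip
{\bf Step 2. The complete case.}
Assume $R=R^\wedge$, and let $G$ be a compact generator of $\Dqc(\cX)$. The Koszul complexes $K_n$ on $t_1^n,\dots,t_r^n$ form a tower under $R$. The complex $\RHom(G,F)\in\Db(R)$ is derived complete, hence $F\cong\lim(F\otimes K_n)$ in $\Dqc(\cX)$. We define
\[
B\coloneqq\lim\beta(F\otimes K_n),\qquad A\coloneqq\lim\alpha(F\otimes K_n),
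\]
and obtain a triangle $B\to F\to A$ in $\Dqc(\cX)$.

Consider the map from the constant tower $\{K\}$ to $\{K_n\otimes K\}$. Its fiber has a finite filtration whose factors are towers of shifts of $K$, with transition maps $\prod_{i\in J}t_i$ for nonempty sets $J$. These maps are null-homotopic. Hence the fiber has zero limit after applying any exact functor. Since $K$ is perfect and $\beta$ is $R$-linear, we conclude that
\[
B\otimes K\cong\lim\beta(F\otimes K_n\otimes K)\cong\beta(F\otimes K)\in\cB.
\]
In the same way $A\otimes K\in\cA$.

The complex $\RHom(G,B)$ is derived complete, being a limit of complexes on which all $t_i$ are nilpotent. Its tensor product with $K$ is $\RHom(G,\beta(F\otimes K))$, which lies in $\Db(R)$. Lemma~\ref{lem:koszul}(iii) and Theorem~\ref{thm:neeman}(ii) now give $B\in\Db(\cX)$. If $\bT=\Dp$, then $B$ is perfect by Lemma~\ref{lem:koszul}(ii). In both cases $B$, and hence $A$, lies in $\bT(\cX)$.

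\smallskip
{\bf Step 3. Approximation of perfect complexes.}
In general, consider the flat morphism $\pi\colon\cY\coloneqq\cX\times_RR^\wedge\to\cX$. The functors $\pi^*$ and $\pi_*$ are mutually inverse equivalences between $\bT_X(\cX)$ and $\bT_X(\cY)$, see~\cite[Theorem~2.6.3]{TT}. By Step~2 there is a triangle
\begin{equation}
\label{eq:complete}
B\to\pi^*F\to A,\qquad\pi_*(B\otimes K)\in\cB,\quad\pi_*(A\otimes K)\in\cA,
\end{equation}
in $\bT(\cY)$.

We claim the following. \emph{For every $F\in\Db(\cX)$ and every triangle $P\xrightarrow{u}\pi^*F\to C$ with $P\in\Dp(\cY)$, there is a triangle $P'\xrightarrow{u'}F\to C'$ with $P'\in\Dp(\cX)$ such that}
\begin{equation}
\label{eq:approx}
P'\otimes K\cong\pi_*(P\otimes K)\qquad\text{and}\qquad C'\otimes K\cong\pi_*(C\otimes K).
\end{equation}

By~\eqref{eq:regular} and Popescu's theorem~\cite[Tag~07GC]{Stacks}, the ring $R^\wedge$ is a filtered colimit of smooth $R$-algebras. The perfect complex $P$ descends to a finite stage by~\cite[Proposition~3.20]{TT}, and by compactness so does $u$. Thus there are a smooth $R$-algebra $S$, an $R$-homomorphism $\varphi\colon S\to R^\wedge$, and a morphism $u_S\colon P_S\to F\otimes_RS$ on $\cX\times_RS$, with $P_S$ perfect, whose base change along $\varphi$ is $u$.

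The cohomology modules of $K$ are finitely generated and killed by $I$. So for some $n$ the complex $K$ is isomorphic in $\bD(R)$ to a complex $\bar K$ of $R/I^n$-modules. The pair $(R,I^n)$ is henselian and $S$ is smooth, hence there is an $R$-homomorphism $\psi\colon S\to R$ congruent to $\varphi$ modulo $I^n$, see~\cite[Tags~07M7, 09XI]{Stacks}. Let $u'\colon P'\to F$ be the base change of $u_S$ along $\psi$.

As $S$ and $R^\wedge$ are flat over $R$, both base changes of $\cX\times_RS$ are Tor-independent. Let $q\colon\cX\times_RS\to\cX$ be the projection. The projection formula gives isomorphisms of arrows
\[
u'\otimes K\cong q_*(u_S\otimes_S\bar K)\cong\pi_*(u\otimes K),
\]
where $S$ acts on $\bar K$ through the common reduction $S\to R/I^n$ of $\psi$ and $\varphi$. This proves~\eqref{eq:approx}.

If $\bT=\Dp$, we apply the claim to~\eqref{eq:complete} and obtain~\eqref{eq:goal}.

\smallskip
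{\bf Step 4. Approximation of bounded complexes.}
Let $\bT=\Db$. Choose $m$ such that the three terms of~\eqref{eq:complete} lie in degrees $\ge-m$, and fix $\ell>m+2r+1$. Choose a perfect complex $P$ with a morphism $P\to B$ whose fiber lies in degrees $\le-\ell$. Let $C$ be the cone of $P\to\pi^*F$. By the octahedral axiom, the fiber of $C\to A$ also lies in degrees $\le-\ell$. Since $B\otimes K$ and $A\otimes K$ lie in degrees $\ge-m-r$, we have
\begin{equation}
\label{eq:truncation}
B\otimes K\cong\tau^{>-\ell}(P\otimes K)\qquad\text{and}\qquad A\otimes K\cong\tau^{>-\ell}(C\otimes K).
\end{equation}

Let $P'\to F\to C'$ be the triangle given by Step~3. By~\eqref{eq:approx} and~\eqref{eq:truncation} we have $\cH^j(P'\otimes K)=0$ for $-\ell<j<-m-r$. By Lemma~\ref{lem:koszul}(ii) the same vanishing holds for $P'$. Hence $B'\coloneqq\tau^{>-\ell}P'$ lies in degrees $\ge-m-r$. The morphism $P'\to F$ factors through $B'$, and $A'\coloneqq\Cone(B'\to F)$ lies in degrees $\ge-m-r-1$.

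By the choice of $\ell$, both $B'\otimes K$ and $A'\otimes K$ lie in degrees $>-\ell$. The fibers of $P'\to B'$ and $C'\to A'$ lie in degrees $\le-\ell$. Therefore
\begin{align*}
B'\otimes K&\cong\tau^{>-\ell}(P'\otimes K)\cong\pi_*(B\otimes K)\in\cB,\\
A'\otimes K&\cong\tau^{>-\ell}(C'\otimes K)\cong\pi_*(A\otimes K)\in\cA.
\end{align*}
Thus $B'\to F\to A'$ is the required triangle~\eqref{eq:goal}.
\end{proof}

\subsection{Admissibility}

\begin{lemma}[{cf.~\cite{Bondarko}}]
\label{lem:regular}
If $\cX$ is regular and proper over a noetherian ring $R$, both components of any decomposition $\Db(\cX)=\langle\cA,\cB\rangle$ are admissible.
\end{lemma}

\begin{proof}
Here $\Db(\cX)=\Dp(\cX)$. The embedding $\hcA\hookrightarrow\Dqc(\cX)$ has a right adjoint $\rho$ by Brown representability. For a compact generator $G$ and $F\in\Db(\cX)$ we have
\[
\RHom(G,\rho F)\cong\RHom(\alpha G,\rho F)\cong\RHom(\alpha G,F)\in\Db(R).
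\]
By Theorem~\ref{thm:neeman}(ii) we get $\rho F\in\hcA\cap\Db(\cX)=\cA$. So $\cA$ is admissible. For $\cB$ apply this to the dual decomposition $\langle\cB^\vee,\cA^\vee\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The bijections are given by Theorem~\ref{thm:algebraization} and Propositions~\ref{prop:fiber-perf} and~\ref{prop:fiber-coh}. For $\Dp(\cX)=\langle\cA,\cB\rangle$ we have $\RHom(\iota^*\cB,\iota^*\cA)=\RHom(\cB,\cA)\otimes_R\oR=0$, so Lemma~\ref{lem:sod}(ii) gives the description of the composition in~(i).

The admissibility claims follow from Remark~\ref{rem:rules} and Lemma~\ref{lem:regular}. Finally, let $\cX$ be regular and $X$ an ordinary scheme, so that $\Dp_X(\cX)=\Db_X(\cX)$ and $\Dp(X)\subset\Db(X)$. For a component $\cA$ of $\Db_X(\cX)$, Proposition~\ref{prop:stable} gives $\thick(\iota^*\cA)=\iota_*^{-1}(\hcA)\cap\Dp(X)=\iota_*^{-1}(\cA)\cap\Dp(X)$.
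\end{proof}

\begin{example}
\label{ex:henselian}
Let $\cX$ be finite over a noetherian ring $R$. Perfect complexes $A,B$ on the affine scheme $\cX$ satisfy $\RHom(B,A)=0$ only if their supports are disjoint. Hence decompositions of $\Dp(\cX)$ and of $\Dp_X(\cX)$ correspond to open and closed subsets of $\cX$ and of $X$, respectively. By~\cite[Tag~09XI]{Stacks}, the validity of Theorem~\ref{thm:main}(i) for all finite $\cX$ therefore forces $(R,I)$ to be henselian.
\end{example}

\begin{example}
\label{ex:blowup}
Let $R=\Bbbk[[x,y]]$ and let $\cX$ be the blowup of the closed point. The ordinary fiber is the exceptional curve $E\cong\mathbb{P}^1$. Suppose that $\Dp(E)=\langle\cO(-1),\cO\rangle$ is the restriction of a decomposition $\Dp(\cX)=\langle\cA,\cB\rangle$. Restriction to $E$ is conservative on $\Dp(\cX)$, so Lemma~\ref{lem:sod}(iv) gives $\cO_\cX(E)\in\cA$ and $\cO_\cX\in\cB$. This contradicts $\Hom(\cO_\cX,\cO_\cX(E))\ne0$. Thus the derived fiber is needed in Theorem~\ref{thm:main}, and flatness cannot be dropped from Theorem~\ref{thm:moduli}.
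\end{example}

\section{Flat families}
\label{sec:moduli}

In this section we deduce Theorem~\ref{thm:moduli}. We use Artin's criterion in the form of~\cite[Theorem~11.3]{HR} and~\cite[Criterion~1.1]{BOR}. It says that a functor over an excellent scheme is an \'etale algebraic space if it is an \'etale sheaf, commutes with filtered colimits of rings, and takes $R\to R/\mathfrak{m}$ to a bijection for every complete noetherian local ring $(R,\mathfrak{m})$ over the base.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:moduli}}]
By flatness, $\RHom$ between perfect complexes commutes with base change. Pullback along an affine morphism takes a compact generator to a compact generator. So $\sod_f$ is a functor on affine $S$-schemes by Lemma~\ref{lem:sod}(i). It is an \'etale sheaf by~\cite[Theorem~1.4]{AE}, and we extend it as a sheaf to all $S$-schemes.

Representability is local on $S$, and for the second claim we may take $S=\Spec R$. By noetherian approximation we may therefore assume that $S=\Spec R_0$, with $R_0$ of finite type over $\ZZ$. Fix a compact generator $G$ of $\Dqc(\cX)$.

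\smallskip
{\bf Step 1. Filtered colimits.}
For an $R_0$-algebra $R$, a decomposition of $\Dp(\cX_R)$ is determined by the triangle $B\to G_R\to A$ of the generator, since its components are $\thick(A)$ and $\thick(B)$. Conversely, any such triangle of perfect complexes with $\RHom(B,A)=0$ defines a decomposition. Two triangles define the same decomposition if and only if $\RHom(B,A')=\RHom(B',A)=0$.

Let $R=\colim R_\lambda$. A triangle over $R$ descends to some $R_\lambda$ by~\cite[Proposition~3.20]{TT}. The complexes $\RHom$ above are perfect over the base ring, because $f$ is flat and proper. If such a complex over $R_\lambda$ vanishes over $R$, it vanishes over some $R_\mu$. Hence $\sod_f(\Spec R)=\colim\sod_f(\Spec R_\lambda)$.

\smallskip
{\bf Step 2. Representability.}
The remaining condition of Artin's criterion is Theorem~\ref{thm:main}(i) for a complete local ring.

\smallskip
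{\bf Step 3. Henselian pairs.}
Let $R_\lambda\subset R$ run through the finitely generated $R_0$-subalgebras and let $(R_\lambda^h,I_\lambda^h)$ be the henselization of $(R_\lambda,I\cap R_\lambda)$. Then $R=\colim R_\lambda^h$ and $R/I=\colim R_\lambda^h/I_\lambda^h$. Each $R_\lambda^h$ is a noetherian G-ring by~\cite[Tag~0AH3]{Stacks}. We apply Theorem~\ref{thm:main}(i) to each of these pairs and pass to the colimit using Step~1.
\end{proof}

\begin{corollary}
\label{cor:etale}
Let $f$ be as in Theorem~\textup{\ref{thm:moduli}} and let $s\in S$. Every decomposition of $\Dp(\cX_s)$ extends to a decomposition of $\Dp(\cX\times_SU)$ for some affine \'etale neighbourhood $(U,u)$ of $s$ with $\kappa(u)=\kappa(s)$. Any two extensions agree over a smaller neighbourhood.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:moduli} to the henselization of $\cO_{S,s}$ and use Step~1 of its proof.
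\end{proof}

\begin{remark}
The extension of a nonzero component may vanish on all nearby fibers. This happens for the subcategories generated by $\mathbb{P}^{\infty,2}$-objects in a smoothing, see~\cite[Theorem~1.8]{KSabs}. So Theorem~\ref{thm:moduli} does not assert that decomposability of fibers is an open condition.
\end{remark}

\section{Divisors with nontrivial normal bundle}
\label{sec:divisors}

This section contains the proof of Theorem~\ref{thm:divisor}. We set $L\coloneqq\cO_\cX(X)$, so that $N=L|_X$. For $F\in\Dqc(\cX)$ and $H\in\Dqc(X)$ there are triangles
\begin{equation}
\label{eq:triangles}
F\otimes L^{-1}\to F\to\iota_*\iota^*F
\qquad\text{and}\qquad
H\otimes N^{-1}[1]\to\iota^*\iota_*H\to H.
\end{equation}
Since $\cX$ is smooth, $\Db_X(\cX)=\Dp_X(\cX)$ and $X$ is Gorenstein. For such $X$, \cite[Corollary~6.5]{KS} says that intersection with $\Dp(X)$ is a bijection from the right (respectively, left) admissible subcategories of $\Db(X)$ to the left (respectively, right) admissible subcategories of $\Dp(X)$.

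\begin{lemma}
\label{lem:pic}
If $\Bbbk=\CC$ and $c_1(N)=0$ in $\rH^2(X,\ZZ)$, all decompositions of $\Db_X(\cX)$, $\Dp(X)$, and $\Db(X)$ are invariant.
\end{lemma}

\begin{proof}
Let $\iota_m\colon X_m\hookrightarrow\cX$ be the divisor $mX$. It is projective and has the same underlying space as $X$, so $c_1(L|_{X_m})=0$. By the exponential sequence and GAGA, $L|_{X_m}$ lies in the image of $\rH^1(X_m,\cO_{X_m})$. This image is a divisible subgroup of $\Pic(X_m)$, while $\Pic(X_m)/\Pic^0(X_m)$ is finitely generated~\cite[XIII, Th\'eor\`eme~5.1]{SGA6}. Hence $L|_{X_m}\in\Pic^0(X_m)$ for all $m$.

Let $\cP$ be the group of isomorphism classes of systems $M=(M_m)$ of line bundles $M_m\in\Pic^0(X_m)$ equipped with isomorphisms $M_{m+1}|_{X_m}\cong M_m$. Then $L$ defines an element of $\cP$. The group $\cP$ acts by tensor product on coherent sheaves supported on $X$, hence on their bounded derived category $\Db_X(\cX)$.

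For fixed $n$, the images of $\Pic^0(X_m)\to\Pic^0(X_n)$ form a decreasing chain of closed connected subgroups. The chain stabilizes at some subgroup $Q_n$. The maps $Q_{n+1}\to Q_n$ are surjective, so $\cP$ maps onto $Q_n$.

Let $\Db_X(\cX)=\langle\cA,\cB\rangle$. Projecting a generator, we find $A$ and $B$ with $\cA=\thick(A)$ and $\cB=\thick(B)$. Write $A\cong\iota_{n*}A_n$ for some $n$ and $A_n\in\Db(X_n)$. For $M\in\cP$ we have
\[
\RHom(B,A\otimes M)\cong\mathrm{R}\Gamma(X_n,\iota_n^*B^\vee\otimes A_n\otimes M_n).
\]
By semicontinuity, the right side vanishes for $M_n$ in an open neighbourhood $U$ of the identity of $\Pic^0(X_n)$. Put $V\coloneqq U\cap U^{-1}\cap Q_n$. If $M_n\in V$, then $\cA\otimes M^{\pm1}\subset\cA$, so $M$ preserves $\cA$ and $\cB={}^\perp\cA$. Since $V$ is dense and open in the connected group $Q_n$, we have $V\cdot V=Q_n$. As $\cP\to Q_n$ is surjective, every element of $\cP$ is a product of two elements lying over $V$. In particular, $L$ preserves $\cA$ and $\cB$.

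For $\Dp(X)$ the same argument applies with the group $\Pic^0(X)$ in place of $\cP$; this is the argument of~\cite{KO}. The case of $\Db(X)$ follows, because the bijections of~\cite[Corollary~6.5]{KS} commute with tensoring by $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:divisor}}]
Part~(ii) is obvious if $L$ is trivial, and is Lemma~\ref{lem:pic} in the other case. We prove~(i).

\smallskip
{\bf Step 1. The right arrow.}
By~\eqref{eq:triangles}, a decomposition of $\Db_X(\cX)$ or $\Dp(X)$ is stable if and only if tensoring with $L^{-1}$ maps each component into itself. By Lemma~\ref{lem:sod}(ii) this is equivalent to invariance. So the right arrow is bijective by Proposition~\ref{prop:stable}.

\smallskip
{\bf Step 2. The other two arrows.}
Let $\langle\cA,\cB\rangle$ and $\langle\cA_0,\cB_0\rangle$ be corresponding invariant decompositions of $\Db_X(\cX)$ and $\Dp(X)$. By Proposition~\ref{prop:stable} the functor $\iota_*$ commutes with the projections on $\Dqc(X)$ and $\DqcX(\cX)$. Hence the projections on $\Dqc(X)$ preserve $\Db(X)=\iota_*^{-1}(\Db_X(\cX))$. We obtain an invariant decomposition $\Db(X)=\langle\cA',\cB'\rangle$ with
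\[
\cA'=\hcA_0\cap\Db(X)=\iota_*^{-1}(\cA),\qquad\cA'\cap\Dp(X)=\cA_0,
\]
and similarly for $\cB'$.

Conversely, if $\Db(X)=\langle\cA',\cB'\rangle$ is invariant, then $\iota^*\iota_*\cB'\subset\cB'$ by~\eqref{eq:triangles}, so $\RHom(\iota_*\cB',\iota_*\cA')=0$. By~\eqref{eq:generation} the subcategories $\thick(\iota_*\cA')$ and $\thick(\iota_*\cB')$ form an invariant decomposition of $\Db_X(\cX)$. The two constructions are mutually inverse by Lemma~\ref{lem:sod}(ii). Thus the left arrow is bijective and the triangle commutes.

\smallskip
{\bf Step 3. Admissibility.}
The subcategory $\cA'\subset\Db(X)$ is left admissible and $\cB'$ is right admissible. By~\cite[Corollary~6.5]{KS} the subcategory $\cA_0\subset\Dp(X)$ is right admissible and $\cB_0$ is left admissible. As they are the components of $\langle\cA_0,\cB_0\rangle$, both are admissible. Orthogonals of invariant subcategories are invariant, so Remark~\ref{rem:rules} transfers admissibility to $\cA,\cB$ and to $\cA',\cB'$.
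\end{proof}

The last example shows that part~(ii) of the theorem fails for numerically trivial normal bundles.

\begin{example}
\label{ex:enriques}
Let $X$ be a complex Enriques surface, embedded as the zero section in the total space $\cX$ of $\omega_X$. Then $2c_1(N)=0$, and the exceptional object $\cO_X$ gives a nontrivial decomposition of $\Db(X)$.

On the other hand, $\omega_\cX$ is trivial, so by Serre duality every decomposition of $\Db_X(\cX)$ is completely orthogonal. The objects $\iota_*\cO_X$ and $\cO_x$, $x\in X$, are indecomposable, and $\Hom(\iota_*\cO_X,\cO_x)\ne0$. Hence they all lie in one component. The other component is orthogonal to every $\cO_x$, so it is zero. Thus $\Db_X(\cX)$ has no nontrivial decompositions.
\end{example}

\end{document}
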